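# An Approximation Scheme for Multi-Device Mobile-Edge Computing with Energy Harvesting and Arbitrary Batteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy harvesting (EH) makes the devices of a mobile-edge computing (MEC) system self-sustaining, but optimal offloading then becomes a Markov decision problem whose size is exponential in the number of devices. Known near-optimality guarantees need large batteries, or a server whose capacity grows with the number of devices. This paper removes both requirements. We consider any number of heterogeneous EH devices with arbitrary batteries, a resource-limited server, and a common Markov environment such as the weather. We propose the *network reduction-based dynamic computation offloading* (NRDCO) algorithm. With capacities enlarged by a factor $1+O(\varepsilon)$, its execution cost per task is within $O(\varepsilon)$ of that of the best causal policy. For fixed $\varepsilon$ and fixed model constants, it runs in time polynomial in the input size and in the ratio of the longest to the shortest recharge time. No enlargement is needed when tasks consume boundedly many energy quanta and share identical channels. With i.i.d. side information, the statistics need not be known. A hardness result rules out polynomial dependence on $1/\varepsilon$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

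## I. Introduction

Sensors and wearable devices increasingly run delay-sensitive applications on harvested energy. MEC lets them send work to a nearby server. In each time slot, an operator must decide which tasks to run locally, which to offload and which to drop. These decisions are coupled across devices by the server and across time by the batteries.

For a single device, Mao, Zhang and Letaief [1] designed the LODCO algorithm and proved that it approaches the minimum execution cost as the battery grows. They left systems with multiple devices and resource-limited servers open. In such a system the batteries are fixed by the hardware, and the harvests are correlated through the weather. The natural question is whether the best policy *for the given batteries* can be approximated in polynomial time. We show that it can.

### A. Related Works

Lyapunov optimization has been applied to EH networks [2] and to multi-device offloading [3], [4]. Its benchmark constrains only the average energy, so with batteries its gap vanishes only as their capacity grows. For a single link, Shaviv and Özgür [5] obtained a constant gap at every battery size. For multiple access, Blasco and Gündüz [6] identified special cases in which a myopic policy is optimal.

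The multi-device problem is a weakly coupled Markov decision process (MDP), a class that is PSPACE-hard in general [7]. Policies built on Whittle's relaxation [8] are asymptotically optimal when the budgets grow linearly with the number $N$ of arms. Under additional conditions, the gap per arm is $O(N^{-1/2})$ for heterogeneous arms [9] and $O(N^{-1})$ for identical arms [10]. Brown and Zhang [11] allow a shared Markov signal, with bounds that deteriorate with the horizon. Mean-field limits with common noise are studied in [12].

Outside these limits, constant factors are known for structured restless bandits [13]. Approximation schemes are known for deterministically recharging arms [14], and for matching with a constant number of queues or in fixed-dimensional Euclidean space [15]. To our knowledge, none was known for arbitrarily many stochastic batteries sharing a server.

We borrow three ideas. Rounding distributions to finitely many signatures, with slightly enlarged capacity, comes from stochastic knapsack [16], [17]. Treating a few components exactly and the rest in aggregate appears in [14], [15]. Following a simulated system appears in [2], [18].

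### B. Contributions

- We give an approximation scheme for the multi-device execution cost minimization (ECM) problem (Theorem 1). It holds for every number of devices and every battery size.
- We show that an EH network can be split into groups, each of which simulates, and is simulated by, a network with a *constant* number of devices per octave of recharge time (Lemmas 1–3). The constant does not depend on the number of devices, the batteries, or the mixing time of the environment.
- We derive a multiplicative guarantee, a guarantee with exact capacities, and a version that needs no statistics (Corollaries 1–3).
- We show that no fully polynomial scheme exists unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Proposition 1).

Section II describes the model and Section III the ECM problem. Section IV constructs the algorithm, Section V analyzes it, and Section VI concludes.

## II. System Model

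This section extends the model of [1] to many devices, a limited server and a common environment.

### A. Multi-Device MEC Systems with EH Devices

There are $N$ devices and a server with $d$ resources, such as bandwidth and CPU cycles. Time is slotted. The *environment* $Z^t$ is an observed, stationary, irreducible, finite Markov chain. Its state determines one of $G$ *regimes*. For example, the state may record the time of day and the weather, and the regime may be the irradiance level. The number of states is part of the input, while $d$ and $G$ are fixed.

Given the path of the environment, all task indicators, menus and harvests defined below are mutually independent. Their laws depend only on the device and the current regime. These laws have finite supports and are listed in the input with rational values. The i.i.d. model is the case $G=1$.

**Table I. Key notation**

| Notation | Description |
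|---|---|
| $\rho_i$, $\Lambda=\sum_i\rho_i$ | Task probability of device $i$, total load |
| $(e,r,u)$ | Energy, saving and server usage of an option |
| $\phi$ | Cost of dropping a task |
| $C_i$, $B_i^t$, $H_i^t$ | Battery capacity, battery level, harvest |
| $T_i$, $K$ | Recharge time, peak factor |
| $J$ | Number of distinct values among the $T_i$ |

### B. Computation Model

In each slot, device $i$ receives a task with probability $\rho_i>0$. The task comes with a random finite *menu* of options $(e,r,u)$. An option consumes energy $e\ge0$, uses server resources $u\in[0,\infty)^d$, and costs $\phi(1-r)$. We call $r\in[0,1]$ its *saving*. A task is either executed at once with one option or dropped at cost $\phi$. The executed options must satisfy

$$\sum_i u_i^t\le(1,\dots,1).\tag{1}$$

In the setting of [1], each admissible CPU frequency gives an option with $u=0$. Each admissible choice of transmit power and server share gives an offloading option. The cost is the delay, and the channel gain determines the menu. Options that miss the deadline are left out.

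### C. Energy Harvesting Model

The harvest $H_i^t$ is observed in slot $t$ and can be used from slot $t+1$. If device $i$ spends $e_i^t$, then

$$e_i^t\le B_i^t,\qquad B_i^{t+1}=\min\{B_i^t-e_i^t+H_i^t,\ C_i\}.\tag{2}$$

**Definition 1.** The *recharge times* $T_i$ are given powers of two, and the *peak factor* $K$ is a fixed integer, such that for every device:

1. from every environment state, the expected number of slots needed to harvest a total of $C_i$ is at most $T_i$;
2. in every regime, $\mathbb E\min\{H_i^t,C_i\}\le KC_i/T_i$.

Regimes with no harvest are allowed. In the i.i.d. model, this definition only requires $\mu_i=\mathbb E\min\{H_i^t,C_i\}>0$. Indeed, by Wald's identity, the power of two in $[2C_i/\mu_i,4C_i/\mu_i)$ works with $K=4$.

## III. Problem Formulation

We first state the optimization problem and then explain why the usual relaxations cannot solve it.

### A. Execution Cost Minimization Problem

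A policy is centralized, causal and possibly randomized. Let $R^t$ be the total saving of the options executed in slot $t$. The expected cost of the slot is $\phi(\Lambda-\mathbb ER^t)$. For a system $\mathcal S$, define

$$V(\mathcal S)=\sup\ \limsup_{n\to\infty}\frac1n\sum_{t<n}\mathbb ER^t,$$

where the supremum is over initial battery levels and policies obeying (1) and (2). The optimal value of the ECM problem is $\mathrm{EC}^*=\phi(\Lambda-V(\mathcal S))$.

### B. Problem Analysis

Even with two levels per battery, the MDP has $2^N$ states. Averaging either constraint makes it tractable, but changes its value by a constant fraction.

- Take one device with a unit battery and unit-energy tasks, where tasks and unit harvests each arrive with probability $\rho$. An average energy constraint allows all tasks to be served. The true optimum serves a fraction $1/(2-\rho)$.
- Take $N$ devices with $\rho_i=1/N$ and free energy, whose tasks all need the single available channel. An average server constraint allows all tasks to be served. The true fraction tends to $1-1/\mathrm e$.

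There is also a limit on what any scheme can achieve. Let $\mathrm{EC}^*_{1+\varepsilon}$ be the optimum when all capacities are multiplied by $1+\varepsilon$.

**Proposition 1.** *Given $c$, it is NP-hard to distinguish $\mathrm{EC}^*\le c$ from $\mathrm{EC}^*_{1+\varepsilon}\ge c+2\varepsilon\phi\Lambda$. This holds even if $1/\varepsilon$ and $T_i$ are polynomial in $N$ and $d=G=J=1$.*

*Proof.* See Appendix A. ∎

## IV. Dynamic Computation Offloading: The NRDCO Algorithm

The algorithm shrinks the network in three steps, solves the small network exactly, and passes its decisions back. Fix $\varepsilon$ such that $1/\varepsilon\ge10$ is an integer. A *constant* is a number that depends only on $\varepsilon,d,G,K$.

### A. Leaders and Followers

**Definition 2.** Let $\mathcal S$ and $\mathcal S'$ share the environment. We say that $\mathcal S'$ *follows* $\mathcal S$ with loss $c$ if the following holds. For every policy and initial levels in $\mathcal S$, some policy and initial levels in $\mathcal S'$ lose at most $cn+O(1)$ in expected saving over the first $n$ slots.

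In that case $V(\mathcal S')\ge V(\mathcal S)-c$. In our constructions, the follower simulates the leader and copies some of its options.

The follower keeps a *book level* for each battery. It may lower a book level or ignore a harvest. It may also *withdraw* an option, which means charging the book without executing the option. Battery updates are monotone, so book levels never exceed true levels. An option that is affordable on the books is therefore feasible.

### B. Partitioning the Network

Let $P=\max\{1,\lfloor\varepsilon^4\Lambda\rfloor\}$ and $\Lambda_0=3\varepsilon^{-5}$. Assign the devices independently and uniformly to $P$ groups. Give each group $(1+2\varepsilon)/P$ of every server resource. Groups whose load exceeds $\Lambda_0$ drop all their tasks. Denote the other groups by $\mathcal S_g$ and their loads by $\Lambda_g$.

**Lemma 1.** $\mathbb E\sum_gV(\mathcal S_g)\ge V(\mathcal S)-(2d+1)\varepsilon\Lambda$.

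*Proof.* See Appendix B. ∎

### C. Quantizing the Devices

Fix a group. Rescale units so that each of its server capacities and each $C_i$ equals 1, and replace $H_i^t$ by $\min\{H_i^t,1\}$. Put

$$Q=400K\varepsilon^{-7},\quad S=(1+\varepsilon)Q,\quad \eta=\frac{\varepsilon^4}{10Q},\quad b=\frac{QK}{\varepsilon}.$$

We round each device as follows, omitting its index.

**Harvests.** Round $QH$ randomly to an adjacent integer $\tilde H$, preserving the mean. Then replace $\tilde H$ by zero with a suitable probability, so that in each regime the probability of each positive value is rounded down to a multiple of $\eta/T$. Call the result $\hat H$.

**Options.** Delete an option if $e>\min\{1,K/(\varepsilon\rho T)\}$ or if a component of $u$ exceeds 1. Map each remaining option to $(k,\beta,\hat r,\hat u)$, where:

- $k=\lceil Qe\rceil$;
- $\beta$ is $\rho Tp_0$ rounded down to a multiple of $\eta$, with $p_0=Qe/k$ (and $p_0=0$ if $e=0$);
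- $\hat r$ is $r$ rounded down to a multiple of $\varepsilon$;
- $\hat u$ is $u$ rounded up to multiples of $\varepsilon^2/(\Lambda_0+1)$.

Since $\beta\le b$, the rounded options lie in a set $\mathcal A$ of constant size.

**Menus.** Replace the rounded menu by the empty menu with a suitable probability, so that in each regime the probability of each nonempty menu is rounded down to a multiple of $\varepsilon2^{-|\mathcal A|}$. A replacement occurs with probability at most $\varepsilon$.

A *quantized device* has a level $x\in\{0,\dots,S\}$ and receives tasks with probability $\rho$, which we call its *weight*. It may execute a rounded option if $k\le x$, earning $\hat r$ and using $\hat u$. A coin tossed after the decision then lowers its level by $k$ with probability $\beta/(\rho T)$. Finally, $\hat H$ is added and the level is capped at $S$. The quantized system $\hat{\mathcal S}_g$ has server capacities $1+\varepsilon$. By construction,

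$$\beta\le\min\{b,\rho T\},\qquad \mathbb P(\hat H>0)\le b/T\ \text{ in every regime}.\tag{3}$$

The *type* of a quantized device consists of $T$ and its harvest and menu laws in all regimes. It does not include the weight. For each $T$, the number of possible types is bounded by a constant.

**Lemma 2.**

1. *$\hat{\mathcal S}_g$ follows $\mathcal S_g$ with loss $9\varepsilon\Lambda_g$.*
2. *With battery capacities $1+2\varepsilon$ and server capacities $1+\varepsilon$, the real group follows $\hat{\mathcal S}_g$ with loss $5\varepsilon\Lambda_g$, from any initial levels.*
3. *From any environment state, an idle quantized device becomes full within $T/\varepsilon$ slots with probability at least $1/2$.*

*Proof.* See Appendix C. ∎

### D. Bundling the Devices

Let $M\ge2\Lambda_0$ be an integer constant. Consider a type of total weight $W$. Keep each device of weight greater than $W/M$. Merge the others greedily into bundles of weight in $(W/M,2W/M]$, except for at most one lighter bundle. Replace each bundle by one quantized device of the same type, whose weight is the weight of the bundle.

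Inequality (3) still holds, since weights only increase. At most $M$ devices of each type remain. The resulting *reduced system* $\bar{\mathcal S}_g$ thus has at most a constant times $J$ devices.

**Lemma 3.** *If the constant $M$ is large enough, then $\hat{\mathcal S}_g$ and $\bar{\mathcal S}_g$ follow each other with loss $4\varepsilon\Lambda_g$.*

*Proof.* See Appendix D. ∎

**Remark 1.** An option changes the mean *weighted* distribution of levels by the same amount whichever device of the type executes it. The follower exploits this by matching distributions rather than individual devices. It imitates a $1-\varepsilon$ fraction of the leader and keeps a reserve at every level to absorb the noise.

### E. The NRDCO Algorithm

The reduced system is a finite MDP. We use the standard linear program (LP) for such MDPs [19, Chs. 8–9]. It maximizes the expected one-slot reward over stationary state-action distributions. Its value is the largest average reward over all policies and initial states, and an optimal solution defines a stationary process that attains it.

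**Algorithm 1: The NRDCO Algorithm**

1. Partition the devices. Construct $\hat{\mathcal S}_g$ and $\bar{\mathcal S}_g$ for each group.
2. Solve the LP of $\bar{\mathcal S}_g$. Draw its initial levels from the optimal stationary distribution, conditioned on $Z^0$.
3. In slot $t$, round the observed menus and harvests. Generate from them the side information of $\bar{\mathcal S}_g$, as in Appendix D.
4. Draw the decision of $\bar{\mathcal S}_g$ from the LP solution.
5. Let $\hat{\mathcal S}_g$ copy it as in Appendix D. Let the real devices copy $\hat{\mathcal S}_g$ as in Appendix C.
6. Update all levels, set $t=t+1$, and return to Step 3.

## V. Performance Analysis

We verify feasibility and complexity first, and then bound the execution cost.

### A. Feasibility and Complexity

**Proposition 2.** *The NRDCO algorithm is feasible when all capacities are multiplied by $1+4\varepsilon$. For an input of size $I$, Steps 1 and 2 take time $I^{O(1)}2^{fJ}$, where $f$ is a constant and*

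$$J\le1+\log_2\frac{\max_iT_i}{\min_iT_i}.$$

*Each slot then takes $O(N)$ operations, apart from reading and rounding the side information.*

*Proof.* By Lemma 2, battery capacities $(1+2\varepsilon)C_i$ suffice. The groups together use at most $(1+2\varepsilon)(1+\varepsilon)\le1+4\varepsilon$ of each server resource.

There are at most $N$ groups. Each reduced system has $O(J)$ devices, each with constantly many levels, harvest values, menus and options. Its LP therefore has size $I^{O(1)}2^{O(J)}$.

In each slot, a quantized device interacts with at most $M$ reduced devices. The reduced decision is drawn from a stored table. ∎

### B. Near-Optimality

**Theorem 1.** *From any initial battery levels, the expected cost of the NRDCO algorithm over the first $n$ slots is at most*

$$n\bigl[\mathrm{EC}^*+(2d+23)\,\varepsilon\phi\Lambda\bigr]+f'\phi\Lambda\max_iT_i,$$

*where $f'$ is a constant. In particular, its long-run average cost is at most $\mathrm{EC}^*+(2d+23)\varepsilon\phi\Lambda$.*

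*Proof.* Lemma 2(1) and Lemma 3 give $V(\bar{\mathcal S}_g)\ge V(\mathcal S_g)-13\varepsilon\Lambda_g$. The environment has a unique stationary law, so Step 2 starts the reduced system in its optimal stationary process. That process earns $V(\bar{\mathcal S}_g)$ in expectation in every slot.

Passing its decisions back loses at most $9\varepsilon\Lambda_g$ per slot, by Lemma 3 and Lemma 2(2). The proofs of these two statements bound the loss in each epoch, and the epochs have length at most a constant times $\max_iT_i$. The unfinished epochs account for the term with $f'$. Summing over the groups and applying Lemma 1 completes the proof. ∎

Since $\Lambda$ is the number of tasks per slot, the error is $O(\varepsilon)\phi$ per task.

**Corollary 1.** *If every option costs at least $\alpha\phi$, with $\alpha>0$, then the long-run cost is at most $\bigl(1+(2d+23)\varepsilon/\alpha\bigr)\mathrm{EC}^*$.*

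*Proof.* In this case $\mathrm{EC}^*\ge\alpha\phi\Lambda$. ∎

In the usual discrete model, the capacities need not be enlarged.

**Corollary 2.** *Suppose that the server consists of $m$ identical channels, so that $u\in\{0,1/m\}$. Suppose also that all $C_i$, harvests and energies are integers, with $e\le E_{\max}$. Then the long-run cost $\mathrm{EC}^*+O(\varepsilon)\phi\Lambda$ is attained with the original capacities. The running time is as in Proposition 2, with constants that also depend on $E_{\max}$.*

*Proof.* See Appendix E. ∎

Like LODCO, the scheme can operate without prior statistics.

**Corollary 3.** *In the i.i.d. model, the long-run bounds above are attained by a policy that does not know the laws of the tasks, menus and harvests.*

*Proof.* See Appendix F. ∎

**Remark 2.** Suppose that the running time and $f'$ were polynomial in $1/\varepsilon$. Simulating the policy would then distinguish the two cases of Proposition 1, giving $\mathrm{NP}\subseteq\mathrm{BPP}$. Our constant $f$ is doubly exponential in a polynomial of $1/\varepsilon$. The theorem therefore establishes approximability but does not give a deployable algorithm, and we report no simulations.

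## VI. Conclusions

We showed that multi-device offloading with harvested energy admits an approximation scheme at every battery size and every server capacity, including under a common Markov environment. The proof reduces the network to groups that behave like a constant number of devices per octave of recharge time. Three questions remain open: whether the constants can be made practical, whether the running time can be made polynomial in $J$, and whether the scheme extends to devices whose channels have their own memory.

## Appendix

### A. Proof for Proposition 1

In 3-PARTITION, we are given $3n$ integers $a_i\in(A/4,A/2)$ with sum $nA$. The question is whether they split into $n$ triples of sum $A$. This is NP-complete with $A$ polynomial in $n$ [20].

Give device $i$ the parameters $\rho_i=1$, $H_i^t=1$ and $C_i=n$, and the single option $(n,1,a_i/A)$. Then $\Lambda=3n$. Put $\varepsilon=1/(6n^2A)$ and $c=\phi(3n-3)$.

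If a partition exists, serving its triples cyclically gives $V\ge3$, so $\mathrm{EC}^*\le c$.

Suppose that no partition exists, and enlarge the capacities by $1+\varepsilon$. Since $\varepsilon n<1$, a device executes at most once in any $n$ consecutive slots. Since $\varepsilon A<1$, the integers served in one slot sum to at most $A$. Thus $3n$ executions in $n$ consecutive slots would give a partition. It follows that $V\le3-1/n$, and $1/n\ge2\varepsilon\Lambda$. ∎

### B. Proof for Lemma 1

The case $P=1$ is immediate, since then $\Lambda\le\Lambda_0$. Assume $2\le P\le\varepsilon^4\Lambda$, and fix a policy for $\mathcal S$.

Each group runs this policy and simulates the devices outside the group, which is possible because devices are independent given the environment. The trajectory it generates has the original law, whatever the partition.

Call a selected option *large* if some component of its usage exceeds $1/(\varepsilon\Lambda)$. By (1), there are at most $d\varepsilon\Lambda$ large options per slot. Each group withdraws its large options. It also withdraws all its small options if together they exceed its share of the server.

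Fix the trajectory and one small option. Over the random partition, the usage of a given resource by the other small options in its group has mean at most $1/P$ and variance at most $1/(P\varepsilon\Lambda)$. By Chebyshev's inequality, this usage exceeds $(1+\varepsilon)/P$ with probability at most $P/(\varepsilon^3\Lambda)\le\varepsilon$. The option itself uses at most $1/(\varepsilon\Lambda)\le\varepsilon/P$. Hence it is withdrawn with probability at most $d\varepsilon$.

Finally, the group containing a given device has expected load at most $1+\Lambda/P\le3\varepsilon^{-4}$. Its load therefore exceeds $\Lambda_0$ with probability at most $\varepsilon$. The three losses add up to at most $(2d+1)\varepsilon\Lambda$ per slot. ∎

### C. Proof for Lemma 2

Both directions use the same coupling. A real device and its quantized copy share the task indicator, and their menus and harvests are related by the rounding of Section IV-C. The follower observes its own side information and draws the leader's from the conditional law. Level $x$ represents energy $x/Q$. In both directions, the follower's battery capacity exceeds the leader's by $\varepsilon$.

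**The policy.** Each device uses epochs of $T/\varepsilon^2$ slots. The follower is idle during the first $T/\varepsilon$ slots of an epoch and copies the leader afterwards. A quantized follower takes the rounded image of the leader's option if that image is in its menu. A real follower takes any preimage.

Let $\chi\in\{0,1\}$ denote the coin of the quantized device. Starting from the beginning of the epoch, define

$$X_H=\sum_{\text{slots}}\bigl(\hat H/Q-H\bigr),\qquad X_E=\sum_{\text{copied options}}\bigl(k\chi/Q-e\bigr).$$

The epoch *fails* if the follower's book is not full after the idle period, or as soon as $|X_H|$ or $|X_E|$ exceeds $\varepsilon/5$. The follower then stays idle until the next epoch.

**Feasibility.** Let $\Gamma^t$ be the follower's book energy minus the leader's energy. After the idle period, $\Gamma^t\ge\varepsilon$. Options that are not copied only lower the leader's energy. Therefore

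$$\Gamma^{t+1}\ge\min\{\Gamma^t+\xi^t,\ \varepsilon\},\tag{4}$$

where $\xi^t$ is the increment of $X_H-X_E$ for a quantized follower, and its negative for a real follower.

Before failure, every sum of consecutive $\xi^t$ is at least $-4\varepsilon/5$. Hence $\Gamma^t\ge\varepsilon/5\ge1/Q$. Since $e\le k/Q\le e+1/Q$, every copied option is affordable.

**Failure probability.** The terms $\tilde H/Q-H$ are martingale differences with second moment at most $\mathbb EH/Q\le K/(QT)$. Also, $\hat H\ne\tilde H$ with probability at most $Q\eta/T$, and such an event changes $X_H$ by at most 1.

For $X_E$, couple $\chi\le\chi_0$, where $\chi_0$ is Bernoulli with parameter $p_0$. The term $k\chi_0/Q-e$ has mean zero and variance

$$e(k/Q-e)\le e/Q\le K/(\varepsilon\rho TQ).$$

Also, $\chi\ne\chi_0$ with probability at most $\eta/(\rho T)$, and such an event changes $X_E$ by at most 1. Tasks arrive with probability $\rho$. By Doob's $L^2$ inequality, each $X\in\{X_H,X_E\}$ satisfies, over one epoch,

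$$\mathbb E\sup|X|\le2\sqrt{\frac{K}{Q\varepsilon^3}}+\frac{Q\eta}{\varepsilon^2}=\frac{\varepsilon^2}{5}.\tag{5}$$

Each sum thus exceeds $\varepsilon/5$ in absolute value with probability at most $\varepsilon$.

The expected time to harvest two units of real energy is at most $2T$. So two units arrive during the idle period with probability at least $1-2\varepsilon$. If they do, and $|X_H|\le\varepsilon/5$, the follower's book is full. This proves part 3, and shows that an epoch fails with probability at most $4\varepsilon$.

**Loss.** Savings are at most 1, and task arrivals are independent of the past. Idle periods and failures therefore lose at most $5\varepsilon\rho$ per slot. A real follower loses nothing else, because $r\ge\hat r$ and $u\le\hat u$. This proves part 2.

A quantized follower has four further losses.

- Emptied menus lose at most $\varepsilon\rho$ per slot.
- Rounded savings lose at most $\varepsilon\rho$ per slot.
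- The only deleted options that the leader can use have $e>K/(\varepsilon\rho T)$. The leader's expected consumption in $n$ slots is at most $1+nK/T$, so it uses at most $\varepsilon\rho n+O(1)$ of them in expectation.
- Let $Y$ be the number of tasks in the group in a slot. If $Y\le(\Lambda_0+1)/\varepsilon$, the rounded usages fit within $1+\varepsilon$. Otherwise the follower withdraws all its options. This loses at most $\varepsilon\,\mathbb EY^2/(\Lambda_0+1)\le\varepsilon\Lambda_g$ per slot.

The total loss is at most $9\varepsilon\Lambda_g$ per slot, which proves part 1. ∎

### D. Proof for Lemma 3

The argument is symmetric, so either system may be the leader. Devices that are kept in the reduction share their levels, side information, decisions and coins.

Fix a type of weight $W$. Its merged devices and its bundles form two *pools* with the same total weight $w$. All weights in both pools are at most $\lambda=2W/M$. If $w<\varepsilon W$, the follower drops the tasks of its pool and simulates the leader's pool independently, losing at most $\varepsilon W$ per slot. Otherwise, with $\delta=2\Lambda_0/M$,

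$$\lambda\le\delta\min\{1,w\}.\tag{6}$$

Index the follower's devices by $i$, with weights $\rho_i$, and the leader's devices by $j$, with weights $\sigma_j$. Let $\nu(x)$ be the total weight of leader devices at level $x$. Let $\nu'(x)$ be the total weight of follower devices at book level $x$. Define

$$D(x)=\nu'(x)-(1-\varepsilon)\nu(x)-\frac{\varepsilon w}{S+1}.$$

**Step 1: Epochs.** Put $\gamma=\varepsilon^2/(2(S+1)^2)$ and $\ell=\lceil\log_2(1/\gamma)\rceil/\varepsilon^2$. An epoch has $\ell T$ slots, and the follower is idle in the first $\varepsilon\ell T$ of them. By Lemma 2(3), each follower device is then full with probability at least $1-\gamma$.

At that time, each follower device independently draws a level from the distribution

$$(1-\varepsilon)\frac{\nu(x)}{w}+\frac{\varepsilon}{S+1}.$$

If it is full, it lowers its book to that level. This gives

$$\mathbb E|D(x)|\le\gamma w+\sqrt{\lambda w}.\tag{7}$$

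From then on, the epoch *fails* as soon as $\max_x|D(x)|>\varepsilon w/(S+1)$, and the follower stays idle until the next epoch. While the follower is idle, it simulates the leader's pool independently, given the environment.

**Step 2: Coupling in an active slot.** Before failure, $\nu'(x)\ge(1-\varepsilon)\nu(x)$. A follower device at level $x$ credits its harvest with probability

$$q(x)=(1-\varepsilon)\nu(x)/\nu'(x)\le1.$$

The harvests in the two pools are independent given the environment.

For each pair $(i,j)$ at a common level $x$, create a *link* independently with probability

$$\omega_{ij}=(1-\varepsilon)\rho_i\sigma_j/\nu'(x).$$

Each link carries an independent menu drawn from the law of the type. Note that $\sum_j\omega_{ij}\le\rho_i$ and $\sum_i\omega_{ij}=(1-\varepsilon)\sigma_j$.

A device with at least one link has a task, and takes the menu of its first link. Using private coins, we add tasks with fresh menus at unlinked devices, so that:

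- follower device $i$ has a task with probability $\rho_i$;
- leader device $j$ has a *marked* task with probability $(1-\varepsilon)\sigma_j$, and every linked task is marked;
- leader device $j$ has a task, marked or not, with probability $\sigma_j$.

Different devices on the same side depend on disjoint sets of links. Each side therefore has exactly its prescribed law. The follower realizes this coupling by sampling the links of each of its devices conditionally on that device's task and menu.

The leader's policy sees neither links nor marks. Given the past and the leader's side information and decisions, the marks $\theta_j$ of its tasks are independent Bernoulli variables with parameter $1-\varepsilon$.

A link is *good* if it is the only link at both of its ends. The follower copies the leader's decision along every good link. The two ends have the same level and menu, so the copy is affordable. The follower executes a subset of the leader's options, so the server constraint holds.

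A link that is present fails to be good with probability at most $2\lambda$. The expected numbers of links and of marked tasks both equal $(1-\varepsilon)w$. Hence

$$\mathbb E[\text{number of marked tasks not on a good link}]\le2\lambda w.\tag{8}$$

**Step 3: The increment of $D$.** Split the one-slot change of $\nu$, and likewise of $\nu'$, into three terms.

- The *task term* is the change that the executed options alone would cause.
- The *harvest term* is the change that the credited harvests alone would cause, starting from the levels at the beginning of the slot.
- The *correction* is the rest. Each of its coordinates is at most twice the total weight of the devices that have both a task and a positive harvest. By (3), it has expected absolute value at most $2\lambda wb/T$.

By the choice of $q$, the conditional mean of the follower's harvest term is $1-\varepsilon$ times that of the leader's.

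Suppose that leader device $j$, at level $x$, executes an option with parameters $(k,\beta)$. Its mean contribution to the task term is

$$F_j=\sigma_j\cdot\frac{\beta}{\sigma_jT}\,(\mathbf 1_{x-k}-\mathbf 1_x)=\frac{\beta}{T}(\mathbf 1_{x-k}-\mathbf 1_x),$$

where $\mathbf 1_x$ is the unit vector at level $x$. Put $F_j=0$ for a dropped task. The weight cancels, so a follower device that copies the option has the same mean contribution. Summing over the leader's tasks,

$$\sum_{\text{good}}F_j-(1-\varepsilon)\sum_jF_j=\sum_j\bigl(\theta_j-(1-\varepsilon)\bigr)F_j-\sum_{\text{marked, not good}}F_j.\tag{9}$$

The increment of $D(x)$ is thus a remainder plus five martingale differences. These are the two centered task terms, the two centered harvest terms, and the first sum on the right of (9). By (3), (8) and the bound on the corrections, the remainder has expected absolute value at most $6\lambda wb/T$.

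Each martingale difference is a sum of conditionally independent centered variables. We bound their second moments using (3).

- In a task term, a task at a device of weight $\sigma$ contributes at most $\sigma^2\cdot b/(\sigma T)\le\lambda b/T$.
- In a harvest term, a device of weight $\sigma$ contributes at most $\sigma^2b/T\le\lambda\sigma b/T$.
- In (9), a task contributes at most $(\beta/T)^2\le\lambda b/T$, since $\beta/T\le\sigma_j$.

Each pool receives $w$ tasks per slot on average. So each of the five martingale differences has second moment at most $\lambda wb/T$.

Stop the processes at failure. Doob's inequality, (6) and (7) give, over the active part of an epoch,

$$\mathbb E\sup|D(x)|\le w\Bigl(\gamma+\sqrt\delta+10\sqrt{\ell b\delta}+6\ell b\delta\Bigr).$$

Choose the constant $M$ so large that the right side is at most $2\gamma w$ and $\delta\le\varepsilon/2$. Markov's inequality and a union bound over $x$ show that the epoch fails with probability at most $2\gamma(S+1)^2/\varepsilon=\varepsilon$.

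**Step 4: Loss.** Idle periods and failures each lose at most $\varepsilon w$ per slot. In an active slot, the expected number of leader tasks that are not on a good link is at most $\varepsilon w+2\lambda w\le2\varepsilon w$, by (8). Summing over the types gives the loss $4\varepsilon\Lambda_g$. ∎

### E. Proof for Corollary 2

**The server.** The algorithm selects at most $(1+4\varepsilon)m$ offloads in a slot. Withdraw those in excess of $m$. Their number is at most $4\varepsilon$ times the number of tasks in the slot, so the loss is at most $4\varepsilon\Lambda$.

For the batteries, let $Q_0=400K\varepsilon^{-7}$ and distinguish two cases.

**Devices with $C_i\le Q_0E_{\max}$.** Quantize with $Q=S=C_i$, defining $\eta$ and $b$ from this $Q$, and include $S$ in the type. Then $\tilde H=QH$ and $k=Qe$ exactly, and $p_0=1$ whenever $e>0$.

Thus $X_H=X_E=0$ until $\hat H\ne\tilde H$ or $\chi\ne\chi_0$. Such an event occurs in an epoch with probability at most $2Q\eta/\varepsilon^2\le\varepsilon$. Declare failure when it occurs. Until then $\Gamma^t\ge0$, which suffices because $k/Q=e$. Lemma 2 therefore holds with no additional battery capacity. The number of types per recharge time is still constant, and the proof of Lemma 3 is unchanged.

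**Devices with $C_i>Q_0E_{\max}$.** In normalized units, $e\le1/Q_0$. The general construction gives a policy for capacity $1+2\varepsilon$ that uses only undeleted options. We follow it with capacity 1, using the epochs of Appendix C.

Let $s=(1-\varepsilon)/(1+2\varepsilon)$. The follower credits $sH$ and copies each option independently with probability $s$. Let $\Gamma^t$ be its book level minus $s$ times the leader's level. Then (4) holds with

$$\xi^t=se-e\,\mathbf 1\{\text{copied}\}.$$

This term has mean zero and variance at most $e/Q_0$, so its partial sums satisfy (5). Declare failure if the book is not full after the idle period, or if a partial sum exceeds $\varepsilon/5$ in absolute value. Two units of harvest fill the book, since $2s\ge1$. Failure therefore has probability at most $3\varepsilon$.

Before failure, $\Gamma^t\ge1/Q_0\ge(1-s)e$, so copied options are affordable. Since $s\ge1-3\varepsilon$, the additional loss is at most $7\varepsilon\rho_i$ per slot. ∎

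### F. Proof for Corollary 3

Divide time into windows, the $n$th of length $\lceil\sqrt n\rceil$. In each window, run the algorithm afresh for the empirical laws of all earlier observations, choosing $T_i$ as in Section II-C. Drop all tasks for the rest of the window if an empirical task rate or mean harvest is zero, or if an unseen value appears.

Window $n$ starts after $\Theta(n^{3/2})$ slots, and the supports are finite. The expected total variation distance between the true and empirical laws of the whole window is therefore $O(n^{1/2}\cdot n^{-3/4})\to0$. The empirical recharge times $\hat T_i$ are bounded with probability tending to 1.

By the finite-horizon bound of Theorem 1, it remains to show that the empirical optimum $\hat V$ is at least $V-o(1)$ in probability.

Fix a horizon $L$. Some $L$-slot policy earns at least $LV$ from full batteries. Otherwise, by monotonicity in the battery levels, no policy could average $V$. In the empirical model, this policy earns $LV-o(1)$. Alternating it with waiting until all batteries are full gives

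$$\hat V\ge\frac{LV-o(1)}{L+\sum_i\hat T_i}.$$

Let $n\to\infty$ and then $L\to\infty$. The same argument applies to the variant of Appendix E, whose additional losses are also bounded epoch by epoch. ∎
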